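\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bmo}{[u]_{BMO}}
\newcommand{\car}{[u]_{\widetilde{BMO}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title[BMO and Carleson measures by integration by parts]
{BMO and Carleson measures on manifolds by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazke, Schikorra and Sire showed that on an Ahlfors regular Riemannian
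manifold, under assumptions on the curvature and the heat kernel, the BMO
seminorm of a function is comparable to the Carleson norm of its
$\sigma$-harmonic extension. We give a short proof of this theorem for all
$0<\sigma<1$. Both inequalities come from a single divergence identity,
integrated over a tent. No $T(b)$ theorem, Hardy space, duality or
reproducing formula is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mean oscillation of a function on $\R^n$ can be read off from the
gradient of its Poisson integral. To state this, write $(u)_B$ for the mean
of $u$ over a ball $B=B(x_0,r)$, and let
\[
 T(B)=\{(x,t):\ t>0,\ d(x,x_0)+t<r\}
\]
be the tent over $B$.

\begin{theorem}[Fefferman--Stein \cite{FS}]\label{th:classical}
If $U$ is the Poisson integral of $u\in C_c^\infty(\R^n)$, then
\[
 \sup_B\frac1{|B|}\int_B|u-(u)_B|\dd x\ \approx\
 \Big(\sup_B\frac1{|B|}\int_{T(B)}t\,|\nabla_{x,t}U|^2\dd x\dd t\Big)^{1/2}.
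\]
\end{theorem}

Brazke, Schikorra and Sire \cite{BSS} carried this result over to manifolds
and to the extensions of Caffarelli--Silvestre \cite{CS} and Stinga--Torrea
\cite{ST}. Their proof starts from Gaussian bounds for the heat kernel, its
gradient and its mixed second derivatives. A local $T(b)$ theorem from
\cite{HMMM} then gives a square function estimate. The converse inequality
requires, in addition, tent space duality, an extrapolation theorem for Hardy
spaces and the duality of $H^1$ and BMO. Jiang and Li \cite{JL} later treated
Poisson integrals of Schr\"odinger operators on metric measure spaces, using
Hardy spaces adapted to the operator. Li, Li, Lin, Ma and Shen \cite{LLLMS}
revisited \cite{BSS} on doubling Dirichlet spaces, without curvature
assumptions or pointwise gradient bounds.\footnote{We know \cite{LLLMS} only
through its abstract, and do not compare its method with ours.} Our aim is an
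elementary proof of the theorem of \cite{BSS}, rather than greater generality.

Throughout, $\M$ is a complete connected Riemannian $n$-manifold without
boundary, with distance $d$, Laplace--Beltrami operator $\Delta$ and heat
kernel $p(x,y,s)$. We call $\M$ Ahlfors regular if $|B(x,r)|\approx r^n$ for
all $x\in\M$ and $r>0$.

\begin{definition}[$\sigma$-harmonic extension]\label{def:ext}
For $0<\sigma<1$ put
\[
 k(t,s)=\frac{t^{2\sigma}e^{-t^2/4s}}{4^\sigma\Gamma(\sigma)\,s^{1+\sigma}},
 \qquad
 P_t(x,y)=\int_0^\infty p(x,y,s)\,k(t,s)\dd s .
\]
The $\sigma$-harmonic extension of $u\in C_c^\infty(\M)$ is
\[
 U(x,t)=\int_\M P_t(x,y)\,u(y)\dd y,\qquad (x,t)\in\M\times(0,\infty).
\]
\end{definition}

The function $U$ is smooth and solves
\begin{equation}\label{eq:pde}
 \Delta U+\frac{1-2\sigma}{t}\,\partial_tU+\partial_{tt}U=0
 \quad\text{in }\M\times(0,\infty).
\end{equation}
Moreover $U$ and $t\,\partial_tU$ are bounded, and for each $x\in\M$
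\begin{equation}\label{eq:bdry}
 U(x,t)\to u(x),\qquad t\,\partial_tU(x,t)\to0\qquad\text{as }t\to0 .
\end{equation}
These standard facts are checked in Appendix~\ref{a:ext}. The two seminorms
to be compared are
\begin{align*}
 \bmo&=\sup_{B\subset\M}\frac1{|B|}\int_B|u-(u)_B|\dd x,\\
 \car&=\Big(\sup_{B\subset\M}\frac1{|B|}
        \int_{T(B)}t\,|\nabla_{x,t}U|^2\dd x\dd t\Big)^{1/2}.
\end{align*}

\begin{theorem}\label{th:main}
Suppose that $\M$ is Ahlfors regular and that
\begin{equation}\label{eq:grad}
 \sup_{x,y\in\M}|\nabla_xp(x,y,s)|\lesssim s^{-\frac{n+1}2}
 \qquad\text{for all }s>0 .
\end{equation}
Then $\bmo\approx\car$ for every $0<\sigma<1$ and every
$u\in C_c^\infty(\M)$.
\end{theorem}

Implicit constants depend only on $n$, $\sigma$, and the constants in the
Ahlfors condition and in \eqref{eq:grad}. Theorem~\ref{th:main} is the main
theorem of \cite{BSS}, where the Ricci curvature is also assumed to be
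bounded below. That assumption will not be used. The second equivalence
theorem of \cite{BSS} is a special case.

\begin{theorem}\label{th:ricci}
The conclusion of Theorem~\ref{th:main} holds whenever $\M$ is Ahlfors
regular and has non-negative Ricci curvature.
\end{theorem}

The proof rests on the following consequence of \eqref{eq:pde}. If $F=U-c$
with $c$ constant, and $e_t$ is the unit vector in the $t$-direction, then
\begin{equation}\label{eq:identity}
 t\,|\nabla_{x,t}F|^2
 =\Div_{x,t}\big(tF\,\nabla_{x,t}F-\sigma F^2e_t\big).
\end{equation}
Integrating against a cutoff shows that the energy of $U$ in a tent and the
integral of $|u-c|^2$ over its base control each other, up to an error
involving only $|U-c|^2$ inside the tent. If $c$ is the mean of $u$, the error
is controlled by $\bmo$. If $c$ is a value of $U$ high above the tent, it is
controlled by $\car$ plus a \emph{small} multiple of $\bmo$, which can be
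absorbed. Apart from basic properties of the heat kernel,
Theorem~\ref{th:main} needs three classical facts: stochastic completeness,
the Davies--Gaffney inequality and the John--Nirenberg inequality. They are
stated in \eqref{eq:cons}, \eqref{eq:DG} and \eqref{eq:JN}.

The individual steps have precedents. On the disc, Green's formula for $U^2$
links Carleson measures to the Garsia norm; see \cite[Chapter~VI]{Garnett}
and \cite{Knese}. Localized integrations by parts of our kind are standard in
the comparison of square functions with non-tangential maximal functions; see
\cite{KKPT} and the survey \cite{DP}. A global, bilinear form of
\eqref{eq:identity} appears in \cite[Section~4]{BSS}, where it sets up the
duality argument. The sum over annuli in Lemma~\ref{la:pointwise} goes back
to \cite{FS}, and Lemma~\ref{la:gauss} is due to Coulhon and Sikora
\cite{CoSi}. The point of this note is that the local identity, combined with
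absorption, proves both halves of the theorem.

Section~\ref{s:kernel} contains the kernel bounds and reduces
Theorem~\ref{th:ricci} to Theorem~\ref{th:main}. Section~\ref{s:tent} contains
the estimates on tents, and Section~\ref{s:proof} the proof of
Theorem~\ref{th:main}.

\section{Heat kernel and Poisson kernel estimates}\label{s:kernel}

The heat kernel is positive and symmetric. A complete manifold of at most
polynomial volume growth is stochastically complete \cite[Chapter~11]{Grig},
that is,
\begin{equation}\label{eq:cons}
 \int_\M p(x,y,s)\dd y=1 .
\end{equation}
On any complete manifold, the Davies--Gaffney inequality (\cite{Davies},
\cite[Chapter~12]{Grig}) states that for sets $A,A'$ of finite measure
\begin{equation}\label{eq:DG}
 \int_A\int_{A'}p(x,y,s)\dd y\dd x
 \le\sqrt{|A|\,|A'|}\;e^{-d(A,A')^2/4s}.
\end{equation}

The next lemma is contained in \cite[Section~2]{CoSi}, where the on-diagonal
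bound is obtained by averaging. Averaging against \eqref{eq:DG} gives the
Gaussian factor at the same time.

\begin{lemma}\label{la:gauss}
Let $\M$ be as in Theorem~\ref{th:main} and let $\gamma=\frac1{8(n+1)}$. Then
\[
 p(x,y,s)\lesssim s^{-n/2}e^{-\gamma\,d(x,y)^2/s}.
\]
\end{lemma}

\begin{proof}
Put $D=d(x,y)/\sqrt s$ and $\delta=e^{-\gamma D^2}\le1$, and let
$A=B(x,\delta\sqrt s)$ and $A'=B(y,\delta\sqrt s)$. By \eqref{eq:grad} and
symmetry,
\[
 p(x,y,s)\le C\delta s^{-n/2}+p(x',y',s)
 \qquad\text{for }(x',y')\in A\times A' .
\]
Average over $A\times A'$ and apply \eqref{eq:DG}. Since
$d(A,A')^2/s\ge(D-2)_+^2\ge D^2/2-4$, we obtain
\[
 p(x,y,s)\lesssim s^{-n/2}\big(\delta+\delta^{-n}e^{-D^2/8}\big)
 =2\delta s^{-n/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{la:poisson}
Let $\M$ be as in Theorem~\ref{th:main} and let
$\theta=\frac{\sigma}{n+2\sigma}$. Then $\int_\M P_t(x,y)\dd y=1$ and
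\begin{equation}\label{eq:size}
 P_t(x,y)\lesssim t^{-n}\Big(1+\frac{d(x,y)}t\Big)^{-n-2\sigma}.
\end{equation}
If $d(x,x')\le t$, then also
\begin{equation}\label{eq:holder}
 |P_t(x,y)-P_t(x',y)|\lesssim\Big(\frac{d(x,x')}t\Big)^\theta\,
 t^{-n}\Big(1+\frac{d(x,y)}t\Big)^{-n-\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
We use $\int_0^\infty s^{-1-a}e^{-b/s}\dd s=\Gamma(a)\,b^{-a}$ three times.
With $a=\sigma$ it gives $\int_0^\infty k(t,s)\dd s=1$, so the first claim
follows from \eqref{eq:cons}. With $a=\frac n2+\sigma$ and
$b=\gamma d(x,y)^2+t^2/4$, it turns Lemma~\ref{la:gauss} into \eqref{eq:size}.
With $a=\frac{n+1}2+\sigma$ and $b=t^2/4$, it turns \eqref{eq:grad} into
\[
 |P_t(x,y)-P_t(x',y)|\lesssim t^{-n}\,\frac{d(x,x')}t .
\]
When $d(x,x')\le t$, this difference is also bounded by a multiple of the
right side of \eqref{eq:size}. The geometric mean of the two bounds, with
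weights $\theta$ and $1-\theta$, is \eqref{eq:holder}.
\end{proof}

\begin{lemma}\label{la:ricci}
If $\M$ is as in Theorem~\ref{th:ricci}, then \eqref{eq:grad} holds. Hence
Theorem~\ref{th:main} implies Theorem~\ref{th:ricci}.
\end{lemma}

\begin{proof}
Non-negative Ricci curvature gives the Li--Yau bound
$p(x,y,s)\le C_n|B(x,\sqrt s)|^{-1}$ \cite{LY}. It also gives
$\|\nabla e^{s\Delta}h\|_\infty\le(2s)^{-1/2}\|h\|_\infty$ for bounded $h$, by
the reverse local Poincar\'e inequality \cite[Theorem~4.7.2]{BGL}. Take
$h=p(\cdot,y,s)$, so that $\|h\|_\infty\lesssim s^{-n/2}$ and
$e^{s\Delta}h=p(\cdot,y,2s)$.
\end{proof}

\section{Energy and oscillation estimates on tents}\label{s:tent}

In this section and the next, $\M$ is as in Theorem~\ref{th:main},
$0<\sigma<1$, and $U$ is the $\sigma$-harmonic extension of
$u\in C_c^\infty(\M)$. We abbreviate $\nabla=\nabla_{x,t}$ and
$\Div=\Div_{x,t}$, and omit the volume elements where no confusion can arise.
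The first estimate uses only \eqref{eq:pde} and \eqref{eq:bdry}.

\begin{proposition}\label{pr:energy}
For every ball $B=B(x_0,r)$ and every $c\in\R$, with
$\frac12B=B(x_0,r/2)$,
\begin{align}
 \int_{T(\frac12B)}t\,|\nabla U|^2
 &\lesssim\int_B|u-c|^2+\frac1r\int_{T(B)}|U-c|^2,\label{eq:E1}\\
 \int_{\frac12B}|u-c|^2
 &\lesssim\int_{T(B)}t\,|\nabla U|^2+\frac1r\int_{T(B)}|U-c|^2.\label{eq:E2}
\end{align}
\end{proposition}

\begin{proof}
Let $F=U-c$ and $X=tF\nabla F-\sigma F^2e_t$. Equation \eqref{eq:pde} says
that $\Div(t\nabla F)=2\sigma\,\partial_tF$. Therefore
$\Div X=t|\nabla F|^2$, which is \eqref{eq:identity}. Take the compactly
supported Lipschitz cutoff
\[
 \eta(x,t)=\Big(1-\frac{d(x,x_0)+t}r\Big)_+,\qquad t\ge0 .
\]
For $\varepsilon>0$, the divergence theorem applied to $\eta^2X$ on
$\{t>\varepsilon\}$ gives
\[
 \underbrace{\int_{\{t>\varepsilon\}}\eta^2\,t|\nabla F|^2}_{I_\varepsilon}
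 =\underbrace{\int_{\{t=\varepsilon\}}
   \eta^2\big(\sigma F^2-tF\partial_tF\big)}_{J_\varepsilon}
 -\int_{\{t>\varepsilon\}}2\eta\,\langle\nabla\eta,X\rangle .
\]
The last integrand vanishes outside $T(B)$. In $T(B)$ we have $t\le r$,
$\eta\le1$, $|\partial_t\eta|=1/r$ and $|\nabla\eta|^2\le2/r^2$ almost
everywhere. So by Young's inequality
\begin{align*}
 |2\eta\langle\nabla\eta,X\rangle|
 &\le\tfrac12\eta^2t|\nabla F|^2+2t|\nabla\eta|^2F^2
      +2\sigma\eta|\partial_t\eta|F^2\\
 &\le\tfrac12\eta^2t|\nabla F|^2+\frac6rF^2 .
\end{align*}
With $S=\frac1r\int_{T(B)}F^2$, this shows
$|I_\varepsilon-J_\varepsilon|\le\frac12I_\varepsilon+6S$. Since
$I_\varepsilon$ is finite,
\[
 I_\varepsilon\le2J_\varepsilon+12S
 \qquad\text{and}\qquad
 J_\varepsilon\le\tfrac32I_\varepsilon+6S .
\]
As $\varepsilon\to0$, $I_\varepsilon$ increases to
$\int_{T(B)}\eta^2t|\nabla U|^2$. By \eqref{eq:bdry} and dominated
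convergence, $J_\varepsilon$ tends to $\sigma\int_B\eta(\cdot,0)^2|u-c|^2$.
Both claims follow, because $\eta\ge\frac12$ on $T(\frac12B)$ and on
$\frac12B\times\{0\}$.
\end{proof}

The error term in Proposition~\ref{pr:energy} will be handled with two
pointwise bounds.

\begin{lemma}\label{la:pointwise}
If $B$ is a ball of radius $r$ and $(x,t)\in T(B)$, then
\begin{equation}\label{eq:log}
 |U(x,t)-(u)_B|\lesssim\Big(1+\log\frac rt\Big)\bmo .
\end{equation}
If $d(x,x')\le t$, then
\begin{equation}\label{eq:flat}
 |U(x,t)-U(x',t)|\lesssim\Big(\frac{d(x,x')}t\Big)^\theta\bmo .
\end{equation}
\end{lemma}

\begin{proof}
For balls $B'\subset B$ with radii $r'\le r$ we have
\begin{equation}\label{eq:chain}
 |(u)_{B'}-(u)_B|\lesssim\Big(1+\log\frac r{r'}\Big)\bmo .
\end{equation}
Indeed, if $r\le4r'$, the left side is at most
$|B'|^{-1}\int_B|u-(u)_B|\lesssim\bmo$. In general, double $B'$ until its
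radius lies in $[2r,4r)$, at which point it contains $B$. Then apply the first
case to each doubling and to this last inclusion.

Now let $B_j=B(x,2^jt)$ and $f=u-(u)_{B_0}$. By \eqref{eq:chain},
$\int_{B_j}|f|\lesssim(j+1)(2^jt)^n\bmo$. Splitting $\M$ into $B_0$ and the
annuli $B_j\setminus B_{j-1}$, we get
\[
 t^{-n}\int_\M\Big(1+\frac{d(x,y)}t\Big)^{-n-\sigma}|f(y)|\dd y
 \lesssim\sum_{j\ge0}(j+1)2^{-j\sigma}\bmo\lesssim\bmo .
\]
Since $P_t$ has total mass one,
$U(\cdot,t)-(u)_{B_0}=\int_\M P_t(\cdot,y)f(y)\dd y$. Hence
\eqref{eq:holder} gives \eqref{eq:flat}, and \eqref{eq:size} gives
$|U(x,t)-(u)_{B_0}|\lesssim\bmo$. If $(x,t)\in T(B)$, then $B_0\subset B$, and
\eqref{eq:log} follows from \eqref{eq:chain}.
\end{proof}

\section{The two inequalities: Proof of Theorem~\ref{th:main}}\label{s:proof}

Theorem~\ref{th:main} is the conjunction of Propositions~\ref{pr:upper}
and~\ref{pr:lower}. The first uses the John--Nirenberg inequality, which
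holds for any doubling measure \cite{CW}, in the form
\begin{equation}\label{eq:JN}
 \int_B|u-(u)_B|^2\lesssim|B|\,\bmo^2 .
\end{equation}

\begin{proposition}\label{pr:upper}
We have $\car\lesssim\bmo$.
\end{proposition}

\begin{proof}
Let $B$ be a ball of radius $r$, and take $c=(u)_B$ in \eqref{eq:E1}. By
\eqref{eq:JN} and \eqref{eq:log},
\[
 \int_{T(\frac12B)}t\,|\nabla U|^2
 \lesssim|B|\,\bmo^2
   \Big(1+\frac1r\int_0^r\Big(1+\log\frac rt\Big)^2\dd t\Big)
 \lesssim|\tfrac12B|\,\bmo^2 .
\]
Every ball is of the form $\frac12B$, so this is the claim.
\end{proof}

\begin{proposition}\label{pr:lower}
We have $\bmo\lesssim\car$.
\end{proposition}

\begin{proof}
Let $L\ge1$ be a number to be chosen; the implicit constants below do not
depend on it. Given $B=B(x_0,r)$, put $R=Lr$ and $c=U(x_0,R)$. For
$(x,t)\in T(B)$ write
\[
 U(x,t)-c=-\int_t^R\partial_\tau U(x,\tau)\dd\tau
          +\big(U(x,R)-U(x_0,R)\big).
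\]
Apply Cauchy--Schwarz to the first term and \eqref{eq:flat} to the second:
\[
 |U(x,t)-c|^2\lesssim
 \log\frac Rt\,\int_0^R\tau\,|\partial_\tau U(x,\tau)|^2\dd\tau
 +L^{-2\theta}\bmo^2 .
\]
We have $B\times(0,R)\subset T(B(x_0,2R))$ and
$\frac1r\int_0^r\log\frac Rt\dd t=1+\log L\le L$. Integration over $T(B)$
therefore yields
\[
 \frac1r\int_{T(B)}|U-c|^2
 \lesssim r^n\big(L^{n+1}\car^2+L^{-2\theta}\bmo^2\big).
\]
Insert this in \eqref{eq:E2}. Since the mean minimizes the $L^2$ deviation
from constants,
\begin{equation}\label{eq:final}
 \frac1{|\frac12B|}\int_{\frac12B}|u-(u)_{\frac12B}|^2
 \lesssim L^{n+1}\car^2+L^{-2\theta}\bmo^2 .
\end{equation}
Using Cauchy--Schwarz and taking the supremum over $B$, we find
\[
 \bmo^2\le CL^{n+1}\car^2+CL^{-2\theta}\bmo^2 .
\]
Choose $L$ with $CL^{-2\theta}\le\frac12$. As
$\bmo\le2\|u\|_\infty<\infty$, the last term can be absorbed into the left
side.
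\end{proof}

\begin{remark}
The inequality \eqref{eq:JN} was used only once, in
Proposition~\ref{pr:upper}. Conversely, that proposition and \eqref{eq:final}
imply \eqref{eq:JN}, so any proof of the theorem contains this much of the
John--Nirenberg inequality.
\end{remark}

\appendix
\section{Basic properties of the \texorpdfstring{$\sigma$}{sigma}-harmonic
extension}\label{a:ext}

We verify \eqref{eq:pde} and \eqref{eq:bdry} by the usual subordination
argument \cite{ST}. The function $h(\cdot,s)=e^{s\Delta}u$ solves the heat
equation, is bounded by $\|u\|_\infty$, and tends to $u$ pointwise as
$s\to0$. By definition $U(x,t)=\int_0^\infty h(x,s)k(t,s)\dd s$.

Direct differentiation gives
\[
 t\,\partial_tk=\Big(2\sigma-\frac{t^2}{2s}\Big)k,\qquad
 \Big(\partial_{tt}+\frac{1-2\sigma}t\partial_t\Big)k=\partial_sk ,
\]
and $k(t,s)\to0$ as $s\to0$ or $s\to\infty$. Integrating by parts in $s$, we
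obtain in the sense of distributions
\[
 \Big(\partial_{tt}+\frac{1-2\sigma}t\partial_t\Big)U
 =\int_0^\infty h\,\partial_sk\dd s
 =-\int_0^\infty(\Delta h)\,k\dd s=-\Delta U .
\]
By elliptic regularity $U$ is smooth for $t>0$, which proves \eqref{eq:pde}.

Next, the substitution $s\mapsto t^2s$ gives
\begin{align*}
 U(x,t)&=\int_0^\infty h(x,t^2s)\,k(1,s)\dd s,\\
 t\,\partial_tU(x,t)&=\int_0^\infty h(x,t^2s)
      \Big(2\sigma-\frac1{2s}\Big)k(1,s)\dd s .
\end{align*}
Both weights are integrable, so both functions are bounded. The weights have
integrals $1$ and $0$ respectively, as one sees from
$\int_0^\infty k(t,s)\dd s=1$ and its derivative at $t=1$. Dominated
convergence now gives \eqref{eq:bdry}.

Finally, \eqref{eq:size} implies
$|U(x,t)|\lesssim\|u\|_{L^1}\,(t+d(x,\supp u))^{-n}$. Thus $U$ vanishes at
infinity, as required of the extension in \cite{BSS}.

\end{document}
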